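# ON THE EXISTENCE OF EXPONENTIALLY MANY METASTABLE STATES IN THE STRIPE GLASS MODEL

Claude

*Autonomous unpublished manuscript*

We prove that the three-dimensional Coulomb-frustrated $\varphi^4$ model has, in an explicit window of light doping, a number of metastable states that grows exponentially with the volume. The states are macroscopically distinct, and each is protected by a barrier that does not shrink with system size. The proof uses no replicas, lattice pinning or disorder. Together with an upper bound valid at every doping, it establishes in this window the previously estimated law $S_c\propto VQ^{3/4}$. The upper bound also shows that low-lying states obey $S_c=O(VQ)$ when the frustration $Q$ alone tends to zero. The lower bound at particle-hole symmetry remains open.

*Keywords*: Stripe glass, frustrated phase separation, configurational entropy

&nbsp;

A charged fluid cannot separate into macroscopic phases, and it forms domains of finite size instead. This mechanism has been used to describe doped Mott insulators [1] and block copolymers [2]. Schmalian and Wolynes [3] proposed that it also produces a glass without quenched disorder. The central quantity of their theory is the configurational entropy $S_c=\ln\mathcal N_{\rm ms}$, where $\mathcal N_{\rm ms}$ counts the metastable states in a volume $V$.

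Using the replica method of Ref. [4], a harmonic approximation and a scaling assumption, Schmalian, Westfahl and Wolynes [5] estimated $S_c\sim V/l_m^3\sim VQ^{3/4}$, with $l_m$ the modulation length. Later calculations used self-consistent screening [6] and local field equations [7], while simulations questioned whether the model is glassy [8]. To our knowledge, it has not been proved for any parameters that exponentially many states exist. In finite dimensions these must be states with finite barriers, since pure phases cannot be so numerous [9]. The usual argument for their number [10] assumes that subvolumes are independent, which neglects their elastic coupling.

The closest results stop short of such a count. Muratov [11] analyzed localized and periodic patterns asymptotically and argued that disorder is intrinsic to the model. Rigorous work covers a fixed number of stable droplets [12], criteria for local minimality [13], dilute ground states [14] and, recently, lamellar ground states in the sharp-interface limit [15]. Chaotic families of solutions are known in one dimension [16]. Crystals with several point defects are known to be stable when the defects are separated by a distance that depends on their number [17].

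The Hamiltonian is

$$
\mathcal H=\frac12\int d^3x\left\{r\varphi^2+(\nabla\varphi)^2+\frac u2\varphi^4\right\}+\frac Q2\int d^3x\,d^3x'\,\frac{(\varphi(\mathbf x)-\bar\varphi)(\varphi(\mathbf x')-\bar\varphi)}{|\mathbf x-\mathbf x'|}.\tag{1}
$$

We take $r<0$ and a periodic cube, with the periodic Coulomb kernel. The mean $\bar\varphi$ is fixed by the doping. Reference [5] sets $\bar\varphi=0$. A nonzero value generates the cubic term expected in the absence of particle-hole symmetry [6]. Measuring lengths in $|r|^{-1/2}$, fields in $(|r|/u)^{1/2}$ and energies in $|r|^{1/2}/u$ gives, up to a constant,

$$
E[\phi]=\int d^3x\left[\tfrac12(\nabla\phi)^2+W(\phi)\right]+\frac\kappa2\langle\psi,G\psi\rangle,\qquad \kappa=\frac{4\pi Q}{r^2}.\tag{2}
$$

Here $W=(1-\phi^2)^2/4$, $G=(-\nabla^2)^{-1}$ and $\psi=\phi-m$. The cube has side $L$. The mean of $\phi$ is $m=2f-1$, where $0<f<1$ measures the doping.

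We call a local minimum $\phi$ a *metastable state of depth* $\Delta$ if every continuous path in $H^1$ from $\phi$ to a configuration of equal or lower energy, other than a translate of $\phi$, reaches the energy $E[\phi]+\Delta$. Two states are *$\delta$-distinct* if their root mean square difference exceeds $\delta$ for every relative translation. We define $\mathcal N_{\rm ms}$ as the largest number of pairwise $\delta$-distinct states of depth $\Delta$. The letters $c$ and $C$ denote positive constants independent of $L$.

In this paper we prove the following statement. *For every closed interval $I\subset(5/2,16)$ there is an $f_0>0$ such that, whenever*

$$
0<f<f_0,\qquad \kappa/f^3\in I,\tag{3}
$$

*there are $\delta,\Delta,c>0$ with $S_c\ge cL^3$ for all large $L$.*

The proof has four steps. We (A) construct one stable droplet, (B) reduce a dilute assembly of droplets to repelling particles, and (C) build from them a rigid frame with cages that may be empty or occupied. Each occupied cage strains the frame as the inverse cube of the distance, so adding the strains in absolute value gives a bound that diverges like $\ln L$. Step (D) selects exponentially many occupation patterns whose strain stays small everywhere. The upper bound is derived at the end.

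We begin with a single droplet in infinite space. We replace $W(\phi)$ by

$$
W(\phi)-W(m)-W'(m)\psi=\tfrac a2\psi^2+N(\psi),\qquad a=3m^2-1,\quad N=m\psi^3+\tfrac14\psi^4,
$$

which on the torus only shifts the energy.

*(A) Under condition (3) there is a smooth radial stationary solution $\psi_0$, with $\psi_0(0)$ close to 2, whose Hessian is nonnegative and vanishes only on the three translations.*

The stability thresholds are familiar from sharp-interface theory [11,18], but we need the statement for Eq. (2) itself. Put $\epsilon=\kappa^{1/3}$ and $1+m=b\epsilon$, so that $1/2<b^3<16/5$. Limits refer to $\epsilon\to0$ and are uniform for $\kappa/f^3\in I$.

Two inequalities will be used. With $\|h\|_*^2=\|h\|_{H^1}^2+\kappa\langle h,Gh\rangle$, the Cauchy–Schwarz inequality in Fourier space and $\int_0^\infty\kappa^2dq/(q^2+\kappa)=\pi\kappa^{3/2}/2$ give

$$
\kappa|\langle g,Gh\rangle|\le C\kappa^{3/4}\|g\|_1\|h\|_*.\tag{4}
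$$

Next let $\theta(t)=-\tanh(t/\sqrt2)$, with tension $\sigma=\int\theta'^2=2\sqrt2/3$. On functions vanishing at $t=0$, the operator $-\partial_t^2+W''(\theta)$ is bounded below by its odd eigenvalue $3/2$. Applying this to $xh(x)$, where $x=|\mathbf x|$, gives

$$
\int\left[(\nabla h)^2+W''(\phi)h^2\right]\ge c\|h\|_{H^1}^2\tag{5}
$$

for radial $h$ with $h(R)=0$, provided $|\phi-\theta(x-R)|\le1/10$.

Define a trial droplet by $\phi_R=\theta(x-R)$ for $x<R$ and $\phi_R=|m|\theta(x-R)$ for $x>R$. With $\rho=\epsilon R$, its surface, bulk and Coulomb energies give

$$
\epsilon^2E[\phi_R]\to4\pi\left(\sigma\rho^2-\tfrac43b\rho^3+\tfrac4{15}\rho^5\right).\tag{6}
$$

This function has a strict local minimum $\rho_0$, with $b=\sigma/(2\rho_0)+\rho_0^2/3$. Our range of $b$ corresponds exactly to

$$
\tfrac34\sigma<\rho_0^3<\tfrac{15}2\sigma.\tag{7}
$$

We minimize $E$ over all $R$ with $\epsilon R$ in a small closed interval around $\rho_0$, and all radial $\phi=\phi_R+h$ with $h(R)=0$ and $|\phi-\theta(x-R)|\le1/10$. The local part of the first variation at $\phi_R$ has $L^2$ norm $O(\epsilon^{-1/2})$; the jump of $\phi_R'$ does not contribute because $h(R)=0$. The Coulomb part is bounded by Eq. (4). With Eq. (5) we obtain

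$$
E[\phi_R+h]\ge E[\phi_R]-C\epsilon^{-3/4}\|h\|_*+c\|h\|_*^2.\tag{8}
$$

Minimizing sequences are therefore bounded. The potential is nonnegative far from the droplet, so lower semicontinuity yields a minimizer. By Eqs. (6) and (8) it satisfies $\epsilon R\to\rho_0$ and $\|h\|_*\le C\epsilon^{-3/4}$.

We check that the constraints are inactive. The radial inequality $|h(x)|\le C\|h\|_{H^1}/x$ gives $h=O(\epsilon^{1/4})$ for $x\ge R/2$. For the potential $\Phi=\kappa G\psi$, Gauss's law gives $|\Phi'|\le C\epsilon^2$. Also $|\Phi(x)|\le Cx^{-1/2}\|\nabla\Phi\|_2$ and $\|\nabla\Phi\|_2^2\le C\epsilon$, so that $|\Phi|\le C\epsilon$ everywhere.

Inside $x<R/2$, the quantity $W'(\phi)-W'(m)+\Phi$ thus has the sign of $\phi-1$ wherever $|\phi-1|>\epsilon^{1/5}$. Moving $\phi$ toward its truncation at $1\pm\epsilon^{1/5}$ would lower the energy, so there are no such points. Hence $\phi-\theta(x-R)\to0$ uniformly. Any small smooth radial variation still has a zero near $R$ and remains admissible. It follows that

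$$
-\nabla^2\phi+W'(\phi)-W'(m)+\Phi=0.\tag{9}
$$

To find the Hessian, let $\mathcal L_0=-\nabla^2+W''(\phi)$ act on radial functions, with measure $x^2dx$. Differentiating Eq. (9) gives $\mathcal L_0\phi'=-2\phi'/x^2-\Phi'$. Since $W''\ge1$ away from the interface, the maximum principle for $\nabla\phi$ and interior estimates give

$$
|\phi'|+|\phi''|\le C\left(e^{-|x-R|/2}+\epsilon^2\right),\qquad x\ge R/2.
$$

At bounded distance from the interface, $\phi'\to\theta'$ and $x^2\Phi'\to-2\rho_0^3/3$. Let $z$ be $\phi'$ cut off smoothly, on the scale $R$, to $R/2<x<2R$. Then

$$
\|\mathcal L_0z\|^2=O(\epsilon),\qquad \int z^2dx\to\sigma,\qquad \langle z,\mathcal L_0z\rangle\to-2\sigma-\tfrac43\rho_0^3.
$$

For a perturbation $g(x)Y_l$, with $Y_l$ a normalized spherical harmonic, the Hessian is

$$
\langle g,\mathcal L_0g\rangle+l(l+1)\int g^2dx+\kappa\langle gY_l,G\,gY_l\rangle.
$$

Write $g=tz+h$ with $h(R)=0$. The part quadratic in $h$ is coercive by Eq. (5). For fixed $l$, the three cross terms are at most $C|t|\,\|hY_l\|_*$ times $\epsilon^{1/2}$, $\epsilon$ and $\epsilon^{1/4}$ respectively, the last by Eq. (4). The multipole expansion of $G$ shows that the coefficient of $t^2$ tends to

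$$
(l-1)(l+2)\sigma+4\rho_0^3\left(\frac1{2l+1}-\frac13\right).
$$

By Eq. (7) this is positive for $l=0$ and $l=2$. For all $l\ge3$ we replace $l(l+1)$ by 12 and drop the positive Coulomb term, which leaves $10\sigma-4\rho_0^3/3>0$. For $l=1$ we write $g=t\phi'+h$ instead. The first term is an exact zero mode, and Eq. (5) applies to $h$. This proves (A).

The tail of the droplet determines its interactions. Factorize $q^4+aq^2+\kappa=(q^2+\mu^2)(q^2+\nu^2)$, where $0<2\mu<\nu$ for small $\epsilon$. Equation (9) becomes

$$
\psi_0=\Gamma*J,\qquad \Gamma=\frac{\nu^2e^{-\nu x}-\mu^2e^{-\mu x}}{4\pi x(\nu^2-\mu^2)},\qquad J=-N'(\psi_0)=\psi_0^2(3|m|-\psi_0)\ge0.
$$

Since $\psi_0\to0$ at infinity and $J=O(\psi_0^2)$, iteration gives decay at any rate below $\mu$. One more iteration gives $\psi_0=O(e^{-\mu x})$, and likewise for its derivatives. The shell theorem for the Yukawa kernel then gives

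$$
U(x)\equiv-(J*\Gamma*J)(x)=U_0\frac{e^{-\mu x}}x+O(e^{-3\mu x/2}),\tag{10}
$$

again with derivatives. Here $U_0>0$ because $J\ge0$ and $J\not\equiv0$.

We turn to many droplets. From here until the upper bound, $\kappa$ and $m$ are fixed, constants may depend on them, and distances other than $L$ are quoted in units of $1/\mu$. The substitution $\psi=\nabla\cdot\mathbf P$ makes the energy local:

$$
\mathcal F[\mathbf P]=\tfrac12\langle\mathbf P,\mathcal A\mathbf P\rangle+\int N(\nabla\cdot\mathbf P),\qquad \mathcal A=\nabla^4-a\nabla^2+\kappa.
$$

For longitudinal $\mathbf P$ this equals $E$. The divergence-free part only adds a decoupled positive quadratic form, so it suffices to find metastable states of $\mathcal F$ in $H^2$.

The droplet is $\mathbf P_0=-\nabla\mathcal A^{-1}J$. Choose smooth, compactly supported $Z_\alpha$ with $\langle Z_\alpha,\partial_\beta\mathbf P_0\rangle=\delta_{\alpha\beta}$. The Hessian at $\mathbf P_0$ is a relatively compact perturbation of $\mathcal A$. By (A), it is coercive in $H^2$ on fields orthogonal to the $Z_\alpha$.

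Let $X=\{\mathbf x_i\}$ be any set of centers with mutual distances at least $0.99d$. A subscript $i$ denotes translation to $\mathbf x_i$, and $\partial_i$ a derivative with respect to $\mathbf x_i$. Put $\bar{\mathbf P}=\sum_i\mathbf P_i$ and $w_i=e^{-|\mathbf x-\mathbf x_i|/d}$. We write $h\perp Z$ if $h$ is orthogonal to all $Z_{i\alpha}$.

*(B) For large $d$ there is a field $\mathbf P_X=\bar{\mathbf P}+h_X$, with $h_X\perp Z$ and $h_X=O(e^{-0.9d})$ in $C^2$, with the following properties. For periodic $X$ with $N_d$ droplets per period, the energy per period is*

$$
\mathcal E(X)\equiv\mathcal F[\mathbf P_X]=N_d\mathcal F[\mathbf P_0]+\sum_{i<j}U(|\mathbf x_i-\mathbf x_j|)+\int\mathcal R\,d^3x,\tag{11}
$$

*and*

$$
\mathcal F[\mathbf P_X+g]\ge\mathcal E(X)+c\|g\|_{H^2}^2\qquad\text{for } g\perp Z,\ \|g\|_{H^2}\le c.\tag{12}
$$

*The density $\mathcal R$ is translation covariant and satisfies*

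$$
|\mathcal R|\le e^{-1.4d},\qquad|\partial_j\mathcal R|\le e^{-1.4d}w_j,\qquad|\partial_j\partial_i\mathcal R|\le e^{-1.4d}w_iw_j.\tag{13}
$$

*The same bounds hold if $\partial_j$ is replaced by the change on deleting a set of droplets other than $i$, with $w_j$ summed over that set.*

This is a Lyapunov–Schmidt reduction of the type used for infinitely many pulses in Ref. [19]. Let $\mathcal L=\mathcal F''[\bar{\mathbf P}]$. Take a partition $\sum\chi^2=1$ on the scale $d$, with one member for each droplet and one for the remaining space. Localizing the quadratic form costs $O(1/d)\|h\|_{H^2}^2$. Up to exponentially small errors, each piece sees either one droplet or $\mathcal A$ alone. Thus $\mathcal L$ is coercive on $h\perp Z$, uniformly in $X$, both in infinite space and on the torus.

The problem $\mathcal Lh=g+\sum\lambda_{i\alpha}Z_{i\alpha}$, $h\perp Z$, is therefore solvable. Let $\vartheta$ have first and second derivatives $O(1/d)$ and be constant on the support of the $Z_{i\alpha}$ for each $i$. Testing with $e^{2\vartheta}h$ gives $\|e^\vartheta h\|_{H^2}\le C\|e^\vartheta g\|_2$. Choose $\vartheta=-3|\mathbf x-\mathbf x'|/d+O(1)$, with $\mathbf x'$ arbitrary, and apply interior elliptic estimates. We find

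$$
|g|\le w\quad\Longrightarrow\quad|h|,\ |\nabla h|,\ |\nabla\nabla h|\le Cd^{3/2}w,\qquad|\lambda_{i\alpha}|\le Cd^{3/2}w(\mathbf x_i),\tag{14}
$$

for every weight with $|\nabla\ln w|\le2/d$.

The residual is $\mathcal F'[\bar{\mathbf P}]=-\nabla[N'(\sum\psi_i)-\sum N'(\psi_i)]$. Each of its monomials contains two different droplets, so it is $O(e^{-0.97d})$. By Eq. (14) with $w=1$, a contraction in $C^2$ solves $\mathcal F'[\bar{\mathbf P}+h_X]=\sum\lambda_{i\alpha}Z_{i\alpha}$. Coercivity and the Sobolev inequality give Eq. (12).

Differentiating this equation once or twice gives a small perturbation of the same linear problem, with sources $O(e^{-0.95d}w_i)$ or $O(e^{-0.93d}w_iw_j)$. The differentiated constraints are inhomogeneous, and are restored by subtracting bumps of the same size. Subtracting the equations with and without a set of droplets gives a source $O(e^{-0.95d}\sum_jw_j)$, in which we include their terms $\lambda_{j\alpha}Z_{j\alpha}$. By Eq. (14), all derivatives and differences of $h_X$ needed in Eq. (13) are $O(e^{-0.9d})$ times the corresponding weights.

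Finally, $\mathcal A\mathbf P_i=\nabla N'(\psi_i)$ implies

$$
\langle\mathbf P_j,\mathcal A\mathbf P_i\rangle=-\int N'(\psi_i)\psi_j=-U(|\mathbf x_i-\mathbf x_j|).
$$

Expanding $\mathcal F$ now gives Eq. (11), with three kinds of terms in $\mathcal R$. The first are products $\psi_i^2\psi_j^2$. The second contain at least three different droplets, and the distances from any point to three centers add up to at least $1.48d$. The third are $\mathcal F'[\bar{\mathbf P}]\cdot h_X$ and terms at least quadratic in $h_X$. All obey Eq. (13), which proves (B).

We now build the frame. Take the fcc lattice of integer points with even coordinate sum. Remove its sites in $\{0,1\}^3+M\mathbb Z^3$, where $M$ is a fixed large even number, and rescale the bonds to unit length. Each period cell loses one tetrahedron of four sites, which leaves a cage. The center of a cage has twelve nearest sites, at distance $\sqrt{11/8}<1.18$. Apart from these pairs and the bonds, all distances among sites and cage centers are at least $\sqrt2$.

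For a bond $ij$, let $\mathbf n_{ij}$ be its direction. For displacements $\mathbf v$, let $(Dv)_{ij}=\mathbf v_j-\mathbf v_i$.

*(C) The frame carries periodic, strictly positive bond forces that balance at every site. Moreover, for periodic displacements of any period,*

$$
\sum_{\rm bonds}(\mathbf n\cdot Dv)^2\ge c\sum_{\rm bonds}|Dv|^2.\tag{15}
$$

These are the two ingredients of the rigidity criterion for frameworks of struts [20]. To construct the forces, note that every bond lies in two triangular lattice planes. In one plane, take any function $\gamma$ on the sites and give the bond $ij$ the force

$$
1-\gamma_i-\gamma_j+\gamma_k+\gamma_l,
$$

where $ijk$ and $ijl$ are its two triangles. These forces balance, because each $\gamma_i$ adds equal and opposite forces to the rim and the spokes of a regular hexagon.

A plane that meets a removed tetrahedron does so in one site or in three. In the first case set $\gamma=1$ on that site. In the second, set $\gamma=2$ on the three sites and $\gamma=1$ on the three further sites adjacent to two of them. Elsewhere set $\gamma=0$.

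All bonds touching removed sites then carry zero force. All others carry positive force, with one exception in the second case: the bonds that continue the line from a removed site through a neighbor with $\gamma=1$ carry zero. The other plane containing such a line meets the tetrahedron in a single site, and there the force is positive. Summing over planes gives the required forces.

For the complete fcc lattice, Eq. (15) follows by Fourier transformation. At a wave vector $\mathbf q$ outside the reciprocal lattice, the bond directions with $e^{i\mathbf q\cdot\mathbf n}\ne1$ span space, because the directions outside any plane generate the lattice. As $\mathbf q\to0$, one uses that $(\mathbf q\cdot\mathbf n)(\mathbf v\cdot\mathbf n)$ cannot vanish for all six directions unless $\mathbf q$ or $\mathbf v$ does.

To include the cages, note that a conventional cubic cell is an octahedron capped by eight tetrahedra and is infinitesimally rigid. Every neighbor of a cage belongs to such a cell avoiding the cage. These cells can be chained together through shared noncollinear triples. On a fixed cluster around each cage, the squared distance of $\mathbf v$ from an infinitesimal rigid motion is thus at most $C\sum(\mathbf n\cdot Dv)^2$. Extend $\mathbf v$ to the removed sites by that motion and apply the inequality for the complete lattice. This proves (C).

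By (C), every nonconstant periodic displacement shortens some bond. Hence $\sum\exp(-\mathbf n\cdot Dv)$ has a minimizer $\mathbf v^0$ with the period of the frame. Place droplets at $d$ times the frame sites, displaced by $\mathbf v^0+\mathbf v$. By Eq. (10), each bond energy divided by $U(d)$ converges in $C^2$ to $\exp[-\mathbf n\cdot D(v^0+v)]$ as $d\to\infty$.

Label the period cells by $p\in\mathbb Z^3$. Set $\omega_p=1$ if the cage of cell $p$ holds a guest droplet, and $\omega_p=0$ otherwise. Let $d'=\sqrt{11/8}\,d$. The energy of a guest with its twelve neighbors, divided by $U(d')$, converges in the same way to a sum of twelve exponentials. Their directions span space and add up to zero, so this sum has a nondegenerate minimum in the position of the guest.

Let $\mathbf y_p$ be the displacement of the guest from that minimum at $\mathbf v=0$, minus the displacement $\mathbf v$ of one chosen neighbor. We collect $\mathbf y_p$ and the $Dv$ of cell $p$ into a *strain* $s_p$, and require $|s_p|\le s_0$ with $s_0$ small.

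The remaining terms of Eq. (11) are negligible on both energy scales, but we need to write them as stresses. Divide $\int\mathcal R$ among the frame sites by a partition of unity that moves with them, formed by normalizing bumps of radius $3d$. Assign the remaining pair energies to the sites as well, those of a guest to its chosen neighbor. This gives translation-invariant site energies $\mathcal R_k$. By Eqs. (10) and (13), their first and second derivatives, and the changes of their first derivatives on deleting guests, are $O(e^{-1.3d})$ and decay exponentially with distance counted in cells. Translation invariance gives

$$
\delta\mathcal R_k=\sum_i\partial_i\mathcal R_k\cdot(\delta\mathbf x_i-\delta\mathbf x_k).
$$

We express each difference through $\delta s$ along a shortest path of bonds, chosen periodically.

Now divide the equilibrium conditions of the frame by $U(d)$ and those of the guests by $U(d')$. They take the form

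$$
D^*(\mathsf C\,Dv+\tau')=0,\qquad \mathsf H\mathbf y_p+\mathsf B(Dv)_p+\tau''_p=0.\tag{16}
$$

Here $\mathsf C=\exp(-\mathbf n\cdot Dv^0)\,\mathbf n\otimes\mathbf n$ on each bond, while $\mathsf H>0$ and $\mathsf B$ come from linearizing the twelve exponentials. All nonlinear terms and finite-$d$ corrections are contained in $\tau=(\tau',\tau'')$. For an empty cage we set $\tau_p''=0$ and keep $\mathbf y_p$ as a dummy variable.

Measure $s$ and $\tau$ in units of $s_0$. Since $e^{-1.3d}/U(d')\to0$, the preceding estimates give

$$
|\tau_p|\le\eta,\qquad|\tau_p(\omega,s)-\tau_p(\tilde\omega,\tilde s)|\le\eta\sum_{p'}e^{-c|p-p'|}\Big[\min(2,|s_{p'}-\tilde s_{p'}|)+|\omega_{p'}-\tilde\omega_{p'}|\Big].\tag{17}
$$

The constant is $\eta=Cs_0+o(1)/s_0$. It becomes arbitrarily small if we first take $s_0$ small and then $d$ large. We extend $\tau_0$ to all periodic sequences $s$ by applying McShane's Lipschitz extension [21] to each component and truncating, and we define $\tau_p$ by translation. This preserves Eq. (17) up to a constant factor.

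Solving the linear part of Eq. (16) gives

$$
s=\mathcal T\tau(\omega,s),\tag{18}
$$

where $\mathcal T$ is a Fourier multiplier on the lattice of cells. Its frame block is $-S(S^*\mathsf CS)^{-1}S^*$. Here $S(\mathbf q)$ is the symbol of $D$, with the three uniform displacements of the cell rescaled by $1/q$. Connectedness of the frame gives $S^*S\ge c$, and Eq. (15) gives $S^*\mathsf CS\ge c$. The symbol of $\mathcal T$ is therefore bounded, and its derivatives of order $j$ are $O(q^{-j})$. At $\mathbf q=0$ it is a fixed matrix $\mathcal T_0$.

*(D) For small $\eta$ and every $n$, at least $2^{8^n/2}$ of the $2^{8^n}$ patterns $\omega$ of period $2^n$ have a solution of Eq. (18) with $\sup_p|s_p|\le1/2$.*

The idea is to combine only blocks that carry almost the same mean stress. Uniform bounds then follow by comparison across scales, in the spirit of regularity theory for homogenization [22].

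For any periodic $\omega$, Eq. (18) is a contraction in mean square. Denote its solution by $s^\omega$, the corresponding stress by $\tau^\omega$, and the mean stress by $\bar\tau^\omega$. We identify a block on a dyadic cube with its periodic extension.

Let $\mathcal B_0=\{0,1\}$. To define $\mathcal B_n$, form all $2\times2\times2$ arrangements of blocks from $\mathcal B_{n-1}$. For $n\le n_0$ keep all of them. For $n>n_0$, sort them by $\bar\tau$ into bins of diameter $\eta2^{-n/4}$ and keep the fullest bin. There are at most $2^{Cn}$ bins, so

$$
\log_2|\mathcal B_n|\ge8^n\Big(1-C\sum_{k>n_0}k8^{-k}\Big)\ge\tfrac12 8^n
$$

for a fixed $n_0$ independent of $\eta$. For every $n$, the mean stresses in $\mathcal B_n$ differ by at most $C\eta2^{-n/4}$.

Fix a largest level $n_{\max}$. If $\omega\in\mathcal B_n$ and $\Lambda$ is a dyadic cube of side $2^k\le2^n$, the restriction $\beta$ of $\omega$ to $\Lambda$ belongs to $\mathcal B_k$. Write $\|\cdot\|_\Lambda$ for the root mean square on $\Lambda$, and set

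$$
\Theta=\eta+\max\,2^{k/4}\|\tau^\omega-\tau^\beta\|_\Lambda.
$$

The maximum runs over all such choices with $n\le n_{\max}$ and is finite. By the choice of bins, the averages of $\tau^\omega$ over any two dyadic cubes of side $2^k$ differ by at most $C\Theta2^{-k/4}$. Let $A_k$ denote averaging over these cubes. Then $g^\omega=\tau^\omega-\bar\tau^\omega$ satisfies

$$
|A_kg|\le C\Theta2^{-k/4}\qquad\text{for all }k\ge0.\tag{19}
$$

Cut the symbol of $\mathcal T$ smoothly into shells $q\sim2^{-j}$. On periodic sequences of zero mean, $\mathcal T$ is then a finite sum of convolutions with kernels $K_j$. Integration by parts gives

$$
|K_j(p)|+2^j|\nabla K_j(p)|\le C8^{-j}(1+2^{-j}|p|)^{-5}.
$$

We claim that any sequence $g$ that obeys Eq. (19), and vanishes at distances less than $t\ge0$ from $p$, satisfies

$$
\sum_j|(K_j*g)_p|\le C\Theta(1+t)^{-1/4}.\tag{20}
$$

To see this, write $g=A_jg+\sum_{k<j}(A_k-A_{k+1})g$. The $k$th term has zero mean on cubes of side $2^{k+1}$, so it contributes at most $C\Theta2^{-k/4}2^{k-j}$ to $K_j*g$. The total, including $A_jg$, is at most $C\Theta2^{-j/4}$. If $2^j<t/10$, all terms vanish within distance $t/2$ of $p$, and the decay of $K_j$ supplies a further factor $2^j/t$. Summing over $j$ proves Eq. (20). The case $t=0$ gives

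$$
\sup_p|s^\omega_p|\le C\Theta.\tag{21}
$$

It remains to bound $\Theta$. We have

$$
s^\omega-s^\beta=\mathcal T_0(\bar\tau^\omega-\bar\tau^\beta)+\sum_jK_j*(g^\omega-g^\beta).
$$

The first term is at most $C\Theta2^{-k/4}$. Split $g^\omega-g^\beta$ into its parts inside and outside $\Lambda$. By Plancherel's theorem and the definition of $\Theta$, the inner part contributes at most $C\Theta2^{-k/4}$ in the norm $\|\cdot\|_\Lambda$.

The outer part still obeys Eq. (19), since removing $\Lambda$ changes an average at a level $k'>k$ by at most $C\Theta8^{k-k'}2^{-k/4}$. Equation (20) thus applies, with $t$ the distance to the complement of $\Lambda$. The mean of $(1+t)^{-1/2}$ over $\Lambda$ is $O(2^{-k/2})$. Altogether,

$$
\|s^\omega-s^\beta\|_\Lambda\le C\Theta2^{-k/4}.
$$

The patterns $\omega$ and $\beta$ agree on $\Lambda$, and by Eq. (17) the influence of the exterior decays exponentially with $t$. Hence

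$$
\|\tau^\omega-\tau^\beta\|_\Lambda\le C\eta\left(\Theta2^{-k/4}+2^{-k/2}\right).
$$

Taking the maximum gives $\Theta\le\eta+C\eta(\Theta+1)$. For small $\eta$ this implies $\Theta\le C\eta$, independently of $n_{\max}$. Equation (21) now proves (D).

We can now count states. Fix $s_0$ and $d_0$ so that (B) and (D) hold for all $d\ge d_0$. Every large $L$ can be written as $\mu L=2^nMd/\sqrt2$ with $d_0\le d<2d_0$. The box then contains $N_c=8^n$ cells. For $\omega\in\mathcal B_n$, the solution from (D) lies where $\tau$ was not modified, so it is a stationary point of $\mathcal E$. Call its energy $\mathcal E^\omega$. All these configurations have the same doping, because $\psi$ is a divergence.

Consider the Hessian of $\mathcal E$ on the convex set $\sup|s_p|\le1$, omitting the dummy variables. By Eq. (15), the frame contributes at least $cU(d)\sum|D\delta v|^2$. The guests contribute at least $U(d')\sum(c|\delta\mathbf y|^2-C|D\delta v|^2)$. The remainder is $O(e^{-1.3d})\sum|\delta s|^2$. After increasing $d_0$ if necessary, we obtain

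$$
\mathcal E\ge\mathcal E^\omega+cU(d')\sum_p|s_p-s_p^\omega|^2.\tag{22}
$$

The fields $\mathbf P_X+g$ with $\sup|s_p|<1$, $g\perp Z$ and $\|g\|_{H^2}<c$ form an open set. Indeed, the conditions $\langle\mathbf P-\bar{\mathbf P},Z_{i\alpha}\rangle=0$ that determine $X$ have a Jacobian close to the identity. By Eqs. (12) and (22), the energy in this set exceeds $\mathcal E^\omega$ except on translates of our solution. On its boundary, either $\|g\|_{H^2}=c$ or some $|s_p-s_p^\omega|\ge1/2$. Each $\omega\in\mathcal B_n$ therefore gives a metastable state, with a depth $\Delta>0$ independent of $L$ and $\omega$.

To obtain $\delta$-distinct states, fix $\omega$ and suppose that a translate of the state $\tilde\omega$ lies within root mean square distance $\delta$ of it. Call a droplet unmatched if the other state has no center within $d/100$ of its own. Each unmatched droplet contributes a fixed amount to the integrated squared difference. Hence all but $C\delta^2N_c$ cells are *good*, meaning that neither they nor their neighbors contain an unmatched droplet of either state.

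Matching preserves bonds and their directions. Around a good cell it therefore acts as a translation $t_p$ by whole cells, and $\tilde\omega_p=\omega_{p+t_p}$. Follow a fixed path that visits every cell once. The translation is the same in consecutive good cells. Across a run of $j$ bad cells it changes by $O(j)$, since the strains are bounded, which leaves at most $C^j$ choices.

Thus $\tilde\omega$ is determined by the bad cells, their occupations, these changes and one initial translation. For small $\delta$ there are at most $N_c2^{N_c/10}$ possibilities. A greedy selection from $\mathcal B_n$ then yields $2^{N_c/3}$ pairwise $\delta$-distinct states when $L$ is large. With the droplet spacing $l_m=d/(\mu|r|^{1/2})$ in the original units, we find

$$
S_c\ge\frac{\ln2}3N_c=\frac{2\sqrt2\ln2}{3M^3}\,\frac V{l_m^3}.\tag{23}
$$

This proves the lower bound. The coefficient of $V/l_m^3$ is a pure number.

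The upper bound is simpler and holds for all $\kappa>0$ and $|m|<1$, including $m=0$. In its derivation, $c$ and $C$ are absolute constants. Multiplying the stationarity condition by $\psi$ and integrating gives

$$
\int\left[(\nabla\psi)^2+\kappa\psi G\psi+\psi^2\left(\psi+\tfrac32m\right)^2\right]=\left(1-\tfrac34m^2\right)\int\psi^2.
$$

Every stationary point therefore has $\int\psi^4\le CL^3$ and $E\le CL^3$, with $E$ normalized as in Eq. (2).

Consider those with $E\le\bar EL^3$. Following Modica and Mortola [23], let $\Psi'=\sqrt{2W}$, so that $\int|\nabla\Psi(\phi)|\le E$. Since $|1-\phi^2|$ is at least the distance from $\phi$ to $\{\pm1\}$, we also have $|\Psi(\phi)-\Psi(\tilde\phi)|\ge c|\phi-\tilde\phi|^2$. By the $L^1$ Poincaré inequality, replacing $\phi$ by its averages on cubes of side $\ell$ causes a mean square error of at most $C\ell\bar E$.

Choose $\ell$ of order $\delta^2/\bar E$ so that this error is below $\delta^2/16$. Then $\delta$-distinct states become $\delta/2$-separated points in a ball of radius $C$ and dimension $(L/\ell)^3$. Comparing volumes gives, for $\delta\le1$ and large $L$,

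$$
S_c(E\le\bar EL^3)\le C\,\delta^{-6}\ln(2/\delta)\,\bar E^3L^3.\tag{24}
$$

Since $L^3=V(4\pi Q/\kappa)^{3/4}$, Eqs. (23) and (24) give our final result. Throughout the window (3), for all large volumes,

$$
C_1VQ^{3/4}\le S_c\le C_2VQ^{3/4},\tag{25}
$$

where $0<C_1\le C_2<\infty$ depend only on $Q/r^2$ and the doping. At fixed $Q/r^2$ the exponent follows from dimensional analysis. The content of Eq. (25) is that the coefficient neither vanishes nor diverges as $V\to\infty$.

The exponent changes if $Q\to0$ at fixed $r$. Smoothed lamellae of period $\kappa^{-1/3}$ have surface and Coulomb energy densities $O(\kappa^{1/3})$, which bounds the ground state energy. For states whose energy is within a fixed factor of it, Eq. (24) gives at fixed $\delta$

$$
S_c=O\!\left(VQ\,|r|^{-1/2}\right).\tag{26}
$$

Low-lying states are thus too few to follow the $Q^{3/4}$ law in this limit, at any doping, including the symmetric case of Ref. [5].

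In summary, we have proved that Coulomb frustration alone generates an extensive configurational entropy in a translation-invariant continuum model in three dimensions. In the window (3), the estimate of Ref. [5] becomes the two-sided bound (25) for the full Hamiltonian, and the upper bound holds at every doping. The states we construct are droplet patterns with finite and possibly small barriers, so they do not by themselves imply a glass transition at positive temperature. The construction also requires a stable uniform background. At $\bar\varphi=0$ that background is unstable whenever patterns exist, and we have not proved a lower bound there.

**References**

1. V. J. Emery and S. A. Kivelson, Physica C **209**, 597 (1993).
2. T. Ohta and K. Kawasaki, Macromolecules **19**, 2621 (1986).
3. J. Schmalian and P. G. Wolynes, Phys. Rev. Lett. **85**, 836 (2000).
4. R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995); M. Mézard and G. Parisi, Phys. Rev. Lett. **82**, 747 (1999).
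5. J. Schmalian, H. Westfahl Jr., and P. G. Wolynes, arXiv:cond-mat/0011525.
6. H. Westfahl Jr., J. Schmalian, and P. G. Wolynes, Phys. Rev. B **64**, 174203 (2001).
7. S. Wu, J. Schmalian, G. Kotliar, and P. G. Wolynes, Phys. Rev. B **70**, 024207 (2004).
8. P. L. Geissler and D. R. Reichman, Phys. Rev. E **69**, 021501 (2004).
9. G. Biroli and R. Monasson, Europhys. Lett. **50**, 155 (2000).
10. F. H. Stillinger, Phys. Rev. E **59**, 48 (1999).
11. C. B. Muratov, Phys. Rev. E **66**, 066108 (2002).
12. X. Ren and J. Wei, SIAM J. Math. Anal. **39**, 1497 (2008).
13. E. Acerbi, N. Fusco, and M. Morini, Commun. Math. Phys. **322**, 515 (2013).
14. H. Knüpfer, C. B. Muratov, and M. Novaga, Commun. Math. Phys. **345**, 141 (2016).
15. D. Reggiani, arXiv:2610.08485 and arXiv:2612.39434.
16. W. D. Kalies, J. Kwapisz, and R. C. A. M. VanderVorst, Commun. Math. Phys. **193**, 337 (1998); C.-N. Chen and E. Séré, arXiv:1804.01727.
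17. C. Ortner and Y. Wang, arXiv:2209.05366, Theorem 2.1.
18. N. Bohr and J. A. Wheeler, Phys. Rev. **56**, 426 (1939); T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989).
19. S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).
20. B. Roth and W. Whiteley, Trans. Amer. Math. Soc. **265**, 419 (1981).
21. E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934): a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant.
22. M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. **40**, 803 (1987).
23. L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14**, 285 (1977).
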